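\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\clip}{\mathrm{clip}}
\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\CPM}{\textsc{Constrained Perfect Matching}}
\newcommand{\MMDM}{\textsc{Max-Min Diverse Matchings}}

\title{An Additive Approximation Scheme for Perfect Matchings\\ with Many Constraints, and Max-Min Diverse Matchings}
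\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A collection of solutions offers real alternatives only if \emph{every} two of them are far apart.
Finding a solution far from $k$ given ones means satisfying $k$ linear constraints at once.
For perfect matchings, linear programming alone cannot do this, even approximately.
We give a deterministic additive approximation scheme for perfect matchings in general graphs with an \emph{unbounded} number of linear constraints.
If the coefficients on each edge $e$ are at most $w_e$ in absolute value and some perfect matching satisfies all constraints, the scheme finds in polynomial time a perfect matching that violates each by at most $\eps\sum_e w_e$.
As an application, we find in randomized polynomial time $k$ perfect matchings, or $k$ matchings of at least a given size, whose minimum weighted Hamming distance is at least $\OPT/2-\eps\nu$.
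Here $k$ is part of the input and $\nu$ is the maximum weight of a matching.
\end{abstract}

\section{Introduction}

An optimization model rarely captures everything its user cares about, so it is useful to present several substantially different solutions.
Hanaka et al.~\cite{HKKKKO} gave general approximation frameworks for this task when diversity is the \emph{sum} of the pairwise Hamming distances, with matchings as their first application.
A large sum, however, can be attained by a few clusters of nearly identical solutions.
The \emph{minimum} pairwise distance does not have this defect, and they left its approximability as a direction for further work.

Much less is known about this measure.
In an explicitly given metric space, repeatedly adding a farthest point gives factor $1/2$, which is best possible unless $\mathrm P=\mathrm{NP}$~\cite{Gonzalez,RRT}.
For matroid bases, Goswami et al.~\cite{GLMMPS} recently obtained factor $1/6$ in polynomial time and factor $1/2-\eps$ in quasi-polynomial time.
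For perfect matchings, Fomin et al.~\cite{FGPPS} gave a fixed-parameter algorithm whose parameters are the number $k$ of solutions and their distance.
We are not aware of a nontrivial guarantee for perfect matchings in general graphs in time polynomial in both $k$ and the size of the graph.

The distance to a fixed solution is an affine function, so the farthest-point step asks for a perfect matching under many linear constraints.
This problem has its own history.
A constant number of constraints can be handled by randomized algebraic methods~\cite{PY}.
Many constraints can be handled by rounding a fractional solution, if some vertices may stay unmatched~\cite{AFK,CVZ,BKV}.
For bipartite perfect matchings under $k$ packing constraints, Bamas et al.~\cite{BLR} achieve a multiplicative violation of $O(n^\eps\eps^{-2}\log^3(nk))$ in polynomial time.
The difficulty with perfect matchings is visible on a single even cycle.
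If we demand half of the edges of each of its two perfect matchings, then the linear program is feasible, but every perfect matching violates a constraint by $|E|/4$.
An algorithm with a smaller error must therefore use the existence of an \emph{integral} solution, which it does not know.

Our main result (Theorem~\ref{thm:main}) is such an algorithm.
Suppose that the coefficients of all constraints on an edge $e$ lie in $[-w_e,w_e]$, and that some perfect matching satisfies the constraints.
For every fixed $\eps>0$, we find in deterministic polynomial time a perfect matching that violates each constraint by at most $\eps w(E)$.
The graph is arbitrary, and the number of constraints is part of the input.
As a consequence, for any number of linear objectives we can compute a polynomial-size list of perfect matchings that approximately represents \emph{every} perfect matching.

For diverse matchings, we reduce the error from $\eps w(E)$ to $\eps\nu$, where $\nu$ is the maximum weight of one matching.
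We thus find $k$ matchings of size at least $r$ with minimum distance at least $\OPT/2-\eps\nu$ (Theorem~\ref{thm:diverse}).
In an unweighted $n$-vertex graph of any density, this is at least $\OPT/2-\eps n$.
The guarantee is additive.
It gives factor $1/2-\eps$ whenever $\OPT=\Omega(\nu)$, but it gives no multiplicative factor when $\OPT=o(\nu)$.

Like the rounding procedures in~\cite{AFK,CVZ}, our algorithm merges two matchings by cutting their alternating cycles into short paths and choosing a side on each path.
It then tries to repair the result into a perfect matching.
The new point is that a failure to repair is itself useful.
We prove that it reveals many small vertex sets that \emph{every} perfect matching crosses only a constant number of times on average.
We also prove that, inside such sets, a suitable solution is approximately described by a constant number of bits per set.
There are $O(\log k)$ sets, so we can guess these bits and start again.

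Section~\ref{sec:prel} fixes notation and recalls matching duality.
Section~\ref{sec:framework} presents the framework, and Section~\ref{sec:appl} gives its applications.
Section~\ref{sec:cut} proves the structural lemma on which the framework rests.
Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prel}

Let $G=(V,E)$ be a graph with weights $w\in\mathbb Q_{\ge0}^E$.
For $S\subseteq V$, let $E[S]$ be the set of edges with both ends in $S$, and $\partial S$ the set of edges with exactly one end in $S$.
For a family $\cS$ of vertex sets, let $E[\cS]=\bigcup_{S\in\cS}E[S]$.
For $c\in\mathbb R^E$ and $A\subseteq E$, write $c(A)=\sum_{e\in A}c_e$.
The weighted Hamming distance is $d_w(A,B)=w(A\sd B)$, and $\nu$ denotes the maximum weight of a matching.
A vector $c$ is \emph{$w$-bounded} if $|c_e|\le w_e$ for all $e$.
In that case $|c(A)-c(B)|\le d_w(A,B)$.

\begin{definition}[\MMDM]
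Given $G$, $w$, an integer $r$, and an integer $k$ in unary, find $k$ distinct matchings of size at least $r$ whose minimum pairwise distance is as large as possible.
We assume that $k$ such matchings exist and denote the optimal value by $\OPT$.
\end{definition}

\begin{definition}[\CPM]
Given $G$, $w$, $w$-bounded vectors $a_1,\dots,a_k\in\mathbb Q^E$, and $b_1,\dots,b_k\in\mathbb Q$, find a perfect matching $Y$ with $a_j(Y)\ge b_j$ for all $j$.
\end{definition}

We use Hoeffding's inequality in the following form.
A sum of independent variables with ranges of lengths $l_i$ exceeds its mean by at least $t$ with probability at most $\exp(-2t^2/\sum_il_i^2)$, and the same bound holds for the lower tail.
We also use Maurey's sampling argument (see~\cite{Pisier}).

\begin{lemma}\label{lem:sample}
Let $w(E)=1$, and let $\bar x$ be the average of $s$ independent copies of a random vector with mean $x$.
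If the random vector is $w$-bounded, then $\mathbf E\|\bar x-x\|_1\le1/\sqrt s$.
If it is a $0/1$ vector, then $\mathbf E\sum_ew_e|\bar x_e-x_e|\le1/(2\sqrt s)$.
\end{lemma}
\begin{proof}
The standard deviation of $\bar x_e$ is at most $w_e/\sqrt s$ in the first case and $1/(2\sqrt s)$ in the second.
\end{proof}

\subsection{A technique for weighted perfect matchings}

In polynomial time, one can solve a linear program over the perfect matching polytope with additional explicit constraints, and write the solution as a convex combination of at most $|E|+1$ perfect matchings~\cite{GLS}.
We also need the dual solution computed by the blossom algorithm.

\begin{theorem}[Edmonds~\cite{Edmonds}; see also~\cite{Schrijver}]\label{thm:edmonds}
Let $G$ have a perfect matching and let $c\in\mathbb Q^E$.
In polynomial time one can find $y\in\mathbb Q^V$, a laminar family $\cB$ of vertex sets of odd size, called \emph{blossoms}, and numbers $\zeta_S>0$ for $S\in\cB$, such that:
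\begin{enumerate}
\item[(i)] every edge $e=uv$ has $\bar c_e:=y_u+y_v+2\sum_{S:\,e\in E[S]}\zeta_S-c_e\ge0$;
\item[(ii)] the maximum of $c$ over perfect matchings is $y(V)+\sum_S\zeta_S(|S|-1)$;
\item[(iii)] for $v\in S\in\cB$, the graph $G[S]-v$ has a perfect matching $N_v$ with $\bar c(N_v)=0$ that has exactly $(|S'|-1)/2$ edges inside every blossom $S'\subseteq S$.
\end{enumerate}
\end{theorem}

For a perfect matching $Y$, let $\gap_c(Y)$ be the maximum in (ii) minus $c(Y)$.
Put $\pi_v=y_v+\sum_{S\ni v}\zeta_S$.
Then
\begin{align}
\gap_c(Y)&=\bar c(Y)+\sum_{S}\zeta_S\,(|Y\cap\partial S|-1)\ \le\ \|c\|_1,\label{eq:gap}\\
c_e+\bar c_e&=\pi_u+\pi_v-\sum_{S:\,e\in\partial S}\zeta_S\qquad(e=uv),\label{eq:cutform}\\
|y_u-y_v|&\le\sum_{e\in E[S]}|c_e|\qquad(u,v\in S\in\cB).\label{eq:flat}
\end{align}
The first two follow from (i) and (ii).
For the third, (iii) shows that $c(N_v)+y_v$ does not depend on $v\in S$.

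\section{A framework for perfect matchings with many constraints}\label{sec:framework}

We normalize $w(E)=1$, since the case $w=0$ is trivial.
The algorithm uses an integer $m=O(\log(2k))$, so time $2^{O(m)}$ is polynomial.
Hidden constants depend only on the accuracy parameters.

\subsection{Merging two perfect matchings}\label{sec:merge}

Let $m\ge2$, and suppose that $w_e\le1/m$ for all $e$.
Let $M^+,M^-$ be perfect matchings and $\Delta=M^+\sd M^-$.
Put $\chi_e=1$ on $M^+\setminus M^-$ and $\chi_e=-1$ on $M^-\setminus M^+$.
For $Q\subseteq\Delta$, let $\psi_Q(c)=\sum_{e\in Q}\chi_ec_e$.

We partition $\Delta$ into \emph{blocks} of weight at most $2/m$.
Each cycle of $\Delta$ of weight more than $2/m$ is cut greedily into paths, called \emph{arcs}, all but one of weight at least $1/m$.
The remaining cycles are grouped into \emph{bundles}, all but one of weight at least $1/m$.
There are at most $3m/2+1\le2m$ blocks.

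A \emph{sign vector} $\sigma$ assigns $\sigma_Q\in\{-1,1\}$ to each block $Q$.
Its \emph{hybrid} $H_\sigma$ consists of $M^+\cap M^-$ and, from each block $Q$, the edges with $\chi_e=\sigma_Q$.
For every vector $c$,
\begin{equation}\label{eq:hybrid}
2c(H_\sigma)=c(M^+)+c(M^-)+\sum_Q\sigma_Q\psi_Q(c).
\end{equation}
Fix $\eta\in(0,1)$.
We call $\sigma$ \emph{bad} if every perfect matching is at distance more than $\eta$ from $H_\sigma$.
Let $c^\sigma$ be $w$ on $H_\sigma$ and $-w$ elsewhere.
Then $d_w(H_\sigma,Z)=c^\sigma(H_\sigma)-c^\sigma(Z)$, so one weighted matching computation decides whether $\sigma$ is bad.
The \emph{$\eta$-merge} of $M^+$ and $M^-$ \emph{fails} if at least half of the sign vectors are bad.

\begin{lemma}\label{lem:merge}
Suppose that $m\ge\ln(2k)/\eta^2$ and the $\eta$-merge does not fail.
In time $2^{O(m)}$ times a polynomial, we can find a perfect matching $Z$ within distance $\eta$ of a hybrid such that $a_j(Z)\ge(a_j(M^+)+a_j(M^-))/2-2\eta$ for all $j$.
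\end{lemma}
\begin{proof}
We have $\sum_Q\psi_Q(a_j)^2\le2/m$.
By~\eqref{eq:hybrid} and Hoeffding's inequality, a random $\sigma$ has $a_j(H_\sigma)<(a_j(M^+)+a_j(M^-))/2-\eta$ with probability at most $e^{-\eta^2m}\le1/(2k)$.
Hence some $\sigma$ avoids these $k$ events and is not bad.
We find it by enumeration and take a perfect matching nearest to $H_\sigma$.
\end{proof}

The next lemma says what we gain from a failure.
Its proof is in Section~\ref{sec:cut}.

\begin{lemma}\label{lem:cut}
For every rational $\eta\in(0,1)$ there is a rational $\delta=\delta(\eta)\in(0,1/2)$ with the following property.
Suppose that $m\ge1/\delta$, that $w_e\le\delta/m$ for all $e$, and that the $\eta$-merge fails.
In time $2^{O(m)}$ times a polynomial, we can compute a list of families $\cS$ such that:
\begin{enumerate}
\item[(i)] each family consists of at most $m$ disjoint vertex sets $S$ with $w(E[S])\le1/(\delta m)$;
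\item[(ii)] for every perfect matching $Y$, some family $\cS$ satisfies $w(E[\cS]\cap\Delta)\ge\delta$ and $|Y\cap\partial S|\le1/\delta$ for all $S\in\cS$.
\end{enumerate}
\end{lemma}

We call the members of these families \emph{pieces}.

\subsection{Predicting a solution inside the pieces}

Guessing the edges of $Y$ that leave the pieces would take $|E|^{\Theta(m)}$ trials, which is too many.
We show instead that the optimal ways to complete a piece form a constant number of clusters, whatever those edges are.

Let $H$ be a graph with integer edge weights $c$ such that distinct edge sets have distinct weights.
Whenever $H-T$ has a perfect matching, let $M_T$ be the one of maximum weight.
Let $\mathcal M_t=\{M_T:|T|\le t\}$.
The next lemma is an analogue of the bounded VC-dimension of unique shortest paths~\cite{ADFGW}.

\begin{lemma}\label{lem:trace}
For every set $D$ of at most $d$ edges, there are at most $(2d+1)^{2t+2}$ distinct sets $M\cap D$ with $M\in\mathcal M_t$.
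\end{lemma}
\begin{proof}
If $H$ has odd order, add an isolated vertex and put it in every $T$, so that $|T|\le t+1$.
Add a perfect matching of new edges, with very negative weights chosen so that all edge sets still have distinct weights.
None of the matchings $M_T$ under consideration changes, and $H-D$ now has a perfect matching.

Let $\mathbb K=\mathbb Q(x)$, and take an indeterminate $z_e$ for each $e\in D$.
Let $A(z)$ be the skew-symmetric Tutte matrix in which an edge $e$ contributes $\pm x^{c_e}z_e$ if $e\in D$ and $\pm x^{c_e}$ otherwise.
Let $f_T\in\mathbb K[z]$ be its principal minor on $V(H)\setminus T$.
This is the square of a Pfaffian, which is a signed sum over the perfect matchings of $H-T$.
Hence the part of $f_T$ of highest degree in $x$ is $x^{2c(M_T)}\prod_{e\in M_T\cap D}z_e^2$.
Polynomials $f_T$ with distinct sets $M_T\cap D$ are therefore linearly independent over $\mathbb K$: after denominators are cleared in a linear relation, the terms of highest degree in $x$ cannot cancel.

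It remains to bound the dimension of their span.
Write $A(z)=A_0+BN(z)B^\top$, where $A_0=A(0)$, the matrix $B$ is constant, and $N(z)$ has order at most $2d$.
The matrix $A_0$ is invertible because $H-D$ has a unique heaviest perfect matching.
The Woodbury identity gives
\[
A(z)^{-1}=A_0^{-1}-A_0^{-1}B\,R(z)\,B^\top A_0^{-1}
\]
for a matrix $R(z)$ of order at most $2d$.
By Jacobi's identity, $f_T=\det A(z)\cdot\det\bigl(A(z)^{-1}[T,T]\bigr)$.
By multilinearity and the Cauchy--Binet formula, the last determinant is a $\mathbb K$-linear combination of the minors of $R(z)$ of order at most $t+1$.
There are at most $\sum_{i\le t+1}\binom{2d}{i}^2\le(2d+1)^{2t+2}$ such minors.
\end{proof}

Dudley's sampling argument~\cite{Dudley} turns this into a packing bound.

\begin{lemma}\label{lem:net}
For all $t$ and $\tau>0$ there is a constant $L(t,\tau)$ such that, for any weights $w\ge0$, every subset of $\mathcal M_t$ with pairwise distances greater than $\tau w(E(H))$ has at most $L(t,\tau)$ members.
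\end{lemma}
\begin{proof}
Suppose that the subset has $L\ge2$ members.
Sample $d=\lceil2\ln L/\tau\rceil$ edges independently, with probabilities proportional to $w$.
Two given members agree on the sample with probability at most $(1-\tau)^d\le L^{-2}$, so some sample distinguishes all members.
Lemma~\ref{lem:trace} gives $L\le(2\lceil2\ln L/\tau\rceil+1)^{2t+2}$, which bounds $L$.
\end{proof}

The unknown solution need not be optimal in a piece for any objective that we know.
We can, however, replace it by a nearly equivalent solution that is.

\begin{lemma}\label{lem:predict}
Fix $\delta,\tau\in(0,1)$ and let $m>2\ln k/(\tau^2\delta)$.
Let $\cS$ satisfy Lemma~\ref{lem:cut}(i).
In time $2^{O(m)}$ times a polynomial, we can compute a list of subsets of $E[\cS]$ with the following property.
For every perfect matching $Y$ with $|Y\cap\partial S|\le1/\delta$ for all $S\in\cS$, there are a perfect matching $Y'$ and a set $P'$ in the list such that
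\[
d_w(Y'\cap E[\cS],P')\le\tau\qquad\text{and}\qquad a_j(Y')\ge a_j(Y)-\tau\quad\text{for all }j.
\]
\end{lemma}
\begin{proof}
Let $s=\lceil16/\tau^2\rceil$ and $t=\lfloor1/\delta\rfloor$.
Let $\mathcal O$ be the set of averages of $s$ of the vectors $a_j$, with repetition allowed, so $|\mathcal O|\le k^s$.
For each $c\in\mathcal O$ we break ties lexicographically; this amounts to using integer weights as in Lemma~\ref{lem:trace}.
For $S\in\cS$, compute $\mathcal M_t$ for $G[S]$ and $c$ by enumerating the sets $T$.
Choose a maximal subset $\mathcal N(S,c)$ of it with pairwise distances greater than $\tau w(E[S])$.
By Lemma~\ref{lem:net}, it has at most $L(t,\tau)$ members.

For every tuple $(c_1,\dots,c_s)\in\mathcal O^s$, we list all unions formed by choosing one member of $\bigcup_i\mathcal N(S,c_i)$ for each piece $S$.
The list has at most $k^{s^2}(sL(t,\tau))^m$ entries.

Now fix $Y$, and let $T_S$ be the set of vertices of $S$ covered by $Y\cap\partial S$.
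For $c\in\mathcal O$, obtain $Y^c$ from $Y$ by replacing each $Y\cap E[S]$ with the $c$-optimal perfect matching of $G[S]-T_S$.
Then $c(Y^c)\ge c(Y)$.
By Lemma~\ref{lem:sample}, every convex combination $a$ of the $a_j$ is within $\ell_1$-distance $1/\sqrt s$ of some $c\in\mathcal O$, and then $a(Y^c)\ge a(Y)-1/\sqrt s$.
By the minimax theorem, some distribution on $\mathcal O$ satisfies $\mathbf E\,a_j(Y^c)\ge a_j(Y)-1/\sqrt s$ for all $j$.
Applying Lemma~\ref{lem:sample} to the random set $Y^c$ gives $c_1,\dots,c_s$ with
\[
\frac1s\sum_ia_j(Y^{c_i})\ge a_j(Y)-\frac{\tau}{2}\qquad\text{for all }j.
\]
Independently in each piece, choose a uniformly random $i$ and use the edges of $Y^{c_i}$ there.
Together with the edges of $Y$ outside $E[\cS]$, this gives a perfect matching $Y'$.
Since $\sum_Sw(E[S])^2\le1/(\delta m)$, the value $a_j(Y')$ falls more than $\tau/2$ below its mean with probability at most $e^{-\tau^2\delta m/2}<1/k$.
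So some outcome satisfies all $k$ inequalities.
By maximality, each $Y'\cap E[S]$ is within distance $\tau w(E[S])$ of a member of $\bigcup_i\mathcal N(S,c_i)$.
The union of these members is the required $P'$.
\end{proof}

\subsection{The entire algorithm}

Fix a rational $\eps\in(0,1)$.
Let $q=\lceil\log_2(16/\eps^2)\rceil$, $s=2^q$, and $\eta_q=\eps/(8q)$.
For $i=q,\dots,1$, let $\delta_i=\delta(\eta_i)$ and $\eta_{i-1}=\min(\eta_i,\delta_i)/10$.
Finally, let
\[
\delta=\min_i\delta_i,\qquad\tau=\frac{\delta\eta_0}{10s},\qquad m=\left\lceil\frac{2\lceil\log_2(2k+2)\rceil}{\tau^2\delta}\right\rceil.
\]
We replace each edge by a path with $2\lceil m/\delta\rceil-1$ edges.
Its weight and coefficients are divided equally among the odd-numbered edges of the path, and the other edges get zero.
This gives an equivalent instance with $w_e\le\delta/m$ for all $e$.

The algorithm keeps a set $F\subseteq E$ and a prediction $P\subseteq F$ of the solution on $F$.
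The \emph{prediction error} of an edge set $Z$ is $\mathrm{err}(Z)=d_w(Z\cap F,P)$.
Up to an additive constant, this is a $w$-bounded linear function, so it extends to fractional points.
We call Algorithm~\ref{alg} with $(\emptyset,\emptyset,0)$ and report infeasibility if it produces no output.

\begin{algorithm}[ht]
\caption{$\textsc{Search}(F,P,h)$, an approximation scheme for \CPM.}\label{alg}
Find $x$ in the perfect matching polytope with $a_j^\top x\ge b_j-h\tau$ for all $j$ and $\mathrm{err}(x)\le2h\tau$, and return if there is none\;
Find $s$ perfect matchings, each with error at most $\eta_0$, whose average $\bar x$ has $\sum_ew_e|\bar x_e-x_e|\le1/\sqrt s$\;
\For{$i=1,\dots,q$}{
 Group the current matchings into pairs\;
 \If{the $\eta_i$-merge of some pair fails}{
  \ForEach{family $\cS$ from Lemma~\ref{lem:cut} for this pair with $w(E[\cS]\setminus F)\ge\delta/2$}{
   \ForEach{$P'$ from Lemma~\ref{lem:predict}, applied to $a_1,\dots,a_k$ and $-\mathrm{err}$}{
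    $\textsc{Search}(F\cup E[\cS],\,(P\setminus E[\cS])\cup P',\,h+1)$\;}}
  \Return\;}
 Replace each pair by the matching from Lemma~\ref{lem:merge}\;}
Output the remaining matching and halt\;
\end{algorithm}

Each recursive call increases $w(F)$ by at least $\delta/2$, so $h\le2/\delta$.
To implement line~2, decompose $x$ into perfect matchings and consider $s$ independent samples from the decomposition.
By Lemma~\ref{lem:sample} and Markov's inequality, the condition on $\bar x$ fails with probability at most $1/2$.
Some sample has error greater than $\eta_0$ with probability at most $2h\tau s/\eta_0\le2/5$.
Thus a suitable tuple exists, and we find it among at most $(|E|+1)^s$ candidates.
The recursion has constant depth and polynomial branching, so the running time is polynomial.

By Lemma~\ref{lem:merge}, any output $Z$ satisfies
\[
a_j(Z)\ge b_j-h\tau-\frac1{\sqrt s}-\sum_{i=1}^q2\eta_i\ge b_j-\eps .
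\]

\begin{lemma}
If the instance has a solution, then the algorithm produces an output.
\end{lemma}
\begin{proof}
Say that a call is \emph{correct} if some perfect matching $Y$ satisfies the constraints in its line~1.
The first call is correct.
Since the depth is bounded, it suffices to show that a correct call either produces an output or has a correct recursive call.

After $i$ iterations, every current matching has error at most $2\eta_i$.
This holds for $i=0$.
A hybrid agrees on each edge with one of its two parents, so a merge in iteration $i$ gives error at most $4\eta_{i-1}+\eta_i\le2\eta_i$.

Suppose that a merge fails in iteration $i$.
Then $w(\Delta\cap F)\le4\eta_{i-1}\le\delta_i/2$.
The family $\cS$ that Lemma~\ref{lem:cut}(ii) gives for $Y$ therefore satisfies $w(E[\cS]\setminus F)\ge\delta_i/2\ge\delta/2$.
Take $Y'$ and $P'$ from Lemma~\ref{lem:predict}.
Then $a_j(Y')\ge b_j-(h+1)\tau$ and $\mathrm{err}(Y')\le(2h+1)\tau$.
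The error of $Y'$ for the new prediction is at most $\mathrm{err}(Y')+\tau\le2(h+1)\tau$.
So the corresponding recursive call is correct.
\end{proof}

We have proved our main theorem.

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, there is a deterministic polynomial-time algorithm that, given an instance of \CPM{}, either finds a perfect matching $Z$ with $a_j(Z)\ge b_j-\eps w(E)$ for all $j$, or correctly reports that the instance has no solution.
\end{theorem}

\section{Applications of the framework}\label{sec:appl}

\subsection{Representing all perfect matchings}

Theorem~\ref{thm:main} requires target values $b_j$.
The energy argument behind weak regularity~\cite{FK} shows that polynomially many target vectors cover all possibilities.

\begin{theorem}\label{thm:list}
Fix $\eps>0$.
Given $w$-bounded vectors $a_1,\dots,a_k$, we can compute in deterministic polynomial time a list of perfect matchings such that every perfect matching $Y$ has a representative $Z$ in the list with $|a_j(Z)-a_j(Y)|\le\eps w(E)$ for all $j$.
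\end{theorem}
\begin{proof}
Let $w(E)=1$ and $\eps'=\eps/3$.
Fix $Y$ with incidence vector $y$, and start from $x=0$.
While some $a\in\{\pm a_1,\dots,\pm a_k\}$ has $a^\top(y-x)>\eps'$, add $\eps'a_e/w_e$ to $x_e$ for every edge with $w_e>0$.
The quantity $\sum_ew_e(y_e-x_e)^2$ starts at most $1$ and drops by at least $\eps'^2$ in each step.
So the final $x$ is one of at most $(2k+1)^{1/\eps'^2}$ vectors, which we can enumerate without knowing $Y$.
For each of them, apply Theorem~\ref{thm:main} with accuracy $\eps'$ to the constraints $|a_j(Z)-a_j^\top x|\le\eps'$.
For the right $x$, the output is within $3\eps'$ of $Y$ in every objective.
\end{proof}

In particular, we can optimize within $\eps w(E)$ any efficiently computable function of $(a_1(Z),\dots,a_k(Z))$ that is $1$-Lipschitz in the maximum norm.
The worst-case cost over $k$ scenarios is one example.

\subsection{Farthest matchings}

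The function $Z\mapsto d_w(Z,X)-w(X)$ is linear and $w$-bounded.
So Theorem~\ref{thm:list} already finds a farthest perfect matching up to $\eps w(E)$.
In a dense graph, $w(E)$ can be much larger than any distance.
We remove this loss by hashing the edges at each vertex.

\begin{lemma}\label{lem:far}
Fix $\eps>0$, and let $G$ have a perfect matching.
Given matchings $X_1,\dots,X_k$, a randomized polynomial-time algorithm finds, with probability at least $1-1/(3k)$, a perfect matching $Z$ that maximizes $\min_jd_w(Z,X_j)$ up to an additive error of $\eps\nu$.
\end{lemma}
\begin{proof}
We may assume that $w\ne0$ and that $B=1/\eps$ is an integer.
We prove the bound $18\eps\nu$, which suffices after rescaling $\eps$.

Build a matching greedily in order of decreasing weight.
Let $\omega_v$ be the weight of its edge at $v$, or $0$ if there is none.
Then $\omega(V)\le2\nu$, and every edge $e$ has an end $o(e)$, its \emph{owner}, with $w_e\le\omega_{o(e)}$.
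Scale so that $\omega(V)=1$.
The edges of a matching have distinct owners, so every matching has weight at most $1$.

Let $L=\lceil\log_2(8k)\rceil$ and $\Lambda=(L/\eps^2+L)/\eps$.
Call $v$ \emph{big} if $\omega_v>\eps^2/L$; there are at most $L/\eps^2$ big vertices.
Keep each edge with a big owner $v$ independently with probability $2^{-\lceil\Lambda\omega_v\rceil}$, and keep all other edges.
Give each edge an independent uniform label in $\{1,\dots,B\}$.
A perfect matching $Z$ of the kept graph \emph{hits} a kept edge $f$ if $Z$ has an edge with the same owner and label as $f$.
Let $\hat w_e$ be $w_e$ rounded down to a multiple of $\eps\omega_{o(e)}$, and put
\[
d_j(Z)=\hat w(Z)+w(X_j)-2w(\{f\in X_j:Z\text{ hits }f\}).
\]
Since $Z$ hits its own edges, $d_j(Z)\le d_w(Z,X_j)$.

Let $Y$ be an optimal perfect matching.
All of its edges are kept with probability at least $2^{-\Lambda-L/\eps^2}=(2k)^{-O(1)}$.
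Condition on this event and on the labels of $Y$, and consider the edges of $X_j\setminus Y$.
Those with big owners have at most $2^{L/\eps^2}$ subsets, and a subset of weight more than $\eps$ is kept with probability at most $2^{-\Lambda\eps}$.
So their kept weight exceeds $\eps$ with probability at most $2^{-L}$.
The others are hit by $Y$ independently, each with probability at most $\eps$.
By Hoeffding's inequality, their hit weight exceeds $2\eps$ with probability at most $e^{-2L}$.
Hence, with conditional probability at least $3/4$, we have $d_j(Y)\ge d_w(Y,X_j)-7\eps$ for all $j$.

At its owner, give an edge $e$ the \emph{color} consisting of its label and $\hat w_e$.
At its other end, give it a blank color.
Each vertex sees at most $B(B+1)$ nonblank colors.
For each color $i$ at $v$, add a path $v,v_i,v_i'$ and move the edges of color $i$ from $v$ to $v_i'$.
Perfect matchings of the new graph correspond bijectively to those of the kept graph, and $vv_i$ is used exactly when the edge at $v$ has color $i$.
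Thus $d_j(Z)-w(X_j)$ is a linear function of the edges $vv_i$ with $i$ nonblank, with coefficients at most $2\omega_v$ in absolute value.
These bounds sum to at most $2B(B+1)$.

Apply Theorem~\ref{thm:main} with accuracy $\eps/(2B(B+1))$ to the constraints $d_j(Z)\ge b$, for each multiple $b$ of $\eps$ in $[0,2]$.
In the event above, the best output is within $9\eps$ of the optimum, unless the optimum is below $7\eps$, in which case any perfect matching will do.
In the original scale, the error is at most $18\eps\nu$.
We repeat the experiment polynomially many times and return the best matching found.
\end{proof}

\subsection{Diverse matchings}

Lemma~\ref{lem:far} extends to matchings of size at least $r$ by the reduction used in~\cite{HKKKKO}.
For each size $r'\ge r$, add $|V|-2r'$ vertices joined to all of $V$ by edges of weight zero.
This changes neither the distances nor $\nu$.

We now apply farthest-point insertion~\cite{Gonzalez,RRT}, starting from any feasible matching.
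A chosen matching is at distance less than $\OPT/2$ from at most one member of an optimal solution.
So, while fewer than $k$ matchings have been chosen, some feasible matching is at distance at least $\OPT/2$ from all of them.
Lemma~\ref{lem:far}, with the chosen matchings repeated to make $k$, finds one at distance at least $\OPT/2-\eps\nu$.
If it returns a matching already chosen, we take any new feasible matching instead, using the enumeration algorithm in~\cite{HKKKKO}.
A union bound over the $k-1$ steps gives the following.

\begin{theorem}\label{thm:diverse}
For every fixed $\eps>0$, there is a randomized polynomial-time algorithm for \MMDM{} that, with probability at least $2/3$, returns a solution of value at least $\OPT/2-\eps\nu$.
\end{theorem}

\begin{corollary}
Fix $\gamma,\eps>0$.
\MMDM{} has a randomized polynomial-time $(1/2-\eps)$-approximation on instances with $\OPT\ge\gamma\nu$, and on unit-weight instances with at least $k2^{\gamma|E|}$ feasible matchings.
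\end{corollary}
\begin{proof}
For the first claim, use accuracy $\eps\gamma$.
For the second, choose $\gamma'>0$ so that a Hamming ball of radius $\gamma'|E|$ contains at most $2^{\gamma|E|}$ sets.
Greedy packing then gives $\OPT\ge\gamma'|E|\ge\gamma'\nu$.
\end{proof}

\section{Finding pieces when merging fails}\label{sec:cut}

We now prove Lemma~\ref{lem:cut}, in the notation of Section~\ref{sec:merge}.
From dual solutions we construct edge lengths under which every perfect matching is short.
If the weight of the arcs is spread over many distant places, then balls around these places are the desired pieces.
Otherwise the dual solutions can be described with few bits.
We show that this is impossible, because they carry much information about the bad sign vectors.

We use the constants
\begin{gather*}
\beta=\frac{\eta}{60},\qquad J=\left\lceil\frac{512}{\eta^2}\right\rceil,\qquad\xi=\frac{\beta^J}{12},\qquad\alpha=\xi^2,\qquad\theta=\frac{\xi^2}{24},\\
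\rho=\frac{\xi^2}{2^{J+9}},\qquad K=\frac{200}{\theta},\qquad\gamma=\frac{\eta\rho}{12K},\qquad\delta=\frac{\alpha\gamma}{2}.
\end{gather*}
Note that $m\ge1/\delta>J$.
The \emph{excess} of an odd vertex set $S$ is $\ex(S)=|M^+\cap\partial S|+|M^-\cap\partial S|-2$.
It is even and nonnegative.

\subsection{Constructing the lengths}\label{sec:lengths}

Call $g\in\mathbb Q^E$ \emph{normal} if both $M^+$ and $M^-$ maximize $g$ over the perfect matchings.
Nonnegative combinations of normal vectors are normal.

\paragraph{A normal vector for each bad sign vector.}
Let $\sigma$ be bad, and apply Theorem~\ref{thm:edmonds} to $c=c^\sigma$.
Put $\Gamma=\gap_c(M^+)+\gap_c(M^-)$.
By~\eqref{eq:gap},
\begin{equation}\label{eq:Gamma}
\Gamma=\bar c(M^+)+\bar c(M^-)+\sum_S\zeta_S\,\ex(S)\le2.
\end{equation}
Since $\sigma$ is bad, $c(H_\sigma)$ exceeds the maximum of $c$ over perfect matchings by more than $\eta$.
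Thus~\eqref{eq:hybrid} gives
\begin{equation}\label{eq:corr}
\sum_Q\sigma_Q\psi_Q(c)>2\eta+\Gamma.
\end{equation}
Call a blossom \emph{loose} if it has positive excess.
Let $\kappa^\sigma_e$ be the sum of $\zeta_S$ over the loose blossoms with $e\in\partial S$.
By~\eqref{eq:Gamma}, the loose blossoms have total $\zeta$-value at most $1$.
So~\eqref{eq:gap} gives $\kappa^\sigma(Y)\le2$ for every perfect matching $Y$.
Define
\[
g^\sigma_e=\begin{cases}c_e+\bar c_e+\kappa^\sigma_e&\text{if }e\in M^+\cup M^-,\\ c_e&\text{otherwise.}\end{cases}
\]
Then $\|g^\sigma\|_1\le1+2+4=7$.
By~\eqref{eq:cutform}, every edge $e=uv$ satisfies
\[
g^\sigma_e\le\pi_u+\pi_v-\sum_{S:\ \ex(S)=0,\ e\in\partial S}\zeta_S,
\]
with equality on $M^+\cup M^-$.
Hence every perfect matching $Y$ has $g^\sigma(Y)\le\pi(V)-\sum_{\ex(S)=0}\zeta_S$, with equality for $M^+$ and $M^-$.
So $g^\sigma$ is normal.

For a tuple $\vec\sigma=(\sigma_0,\dots,\sigma_{J-1})$ of bad sign vectors, let $g^{\vec\sigma}=\sum_i\beta^ig^{\sigma_i}$.
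This vector is normal, and $\|g^{\vec\sigma}\|_1\le14$.

\paragraph{Lengths for a normal vector.}
Let $g$ be normal with $\|g\|_1\le14$.
Apply Theorem~\ref{thm:edmonds} to $g$, obtaining new $y$, $\cB$, $\zeta$ and $\bar g$.
By~\eqref{eq:gap}, $\bar g$ vanishes on $M^+\cup M^-$ and every blossom has excess $0$.
So, for every blossom $S$, the set $\Delta\cap\partial S$ is empty or consists of two edges of opposite sign.

Let $\omega(S)=\sum_{e\in E[S]}|g_e|$.
Call a blossom \emph{small} if $\omega(S)\le\theta/m$, and \emph{large} otherwise.
The sum of all $\zeta_S$ need not be bounded by a constant, so we define truncated values $\mu_S\in[0,\zeta_S]$.

For the small blossoms, consider the following experiment.
Mark each small $S$ independently with probability $\zeta_S/(\zeta_S+\omega(S))$.
Let $\cF$ be the family of maximal marked blossoms.
Let $\cE$ be the family of blossoms contained in no marked blossom; it includes all large ones.
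For small $S$, put
\begin{equation}\label{eq:mu}
\mu_S=\omega(S)\Pr[S\in\cF]=\zeta_S\Pr[S\in\cE].
\end{equation}
The two expressions agree by the choice of the marking probability, and they can be computed exactly.
The members of $\cF$ are disjoint, so these values sum to at most $14$.

For the large blossoms, choose as \emph{markers} the ends of all arcs and one vertex from each minimal large blossom.
There are at most $2m+14m/\theta\le16m/\theta$ markers.
Large blossoms that contain the same set of markers form a \emph{chain} under inclusion.
By laminarity, there are at most $32m/\theta$ chains.
If a chain has total $\zeta$-value more than $2/m$, divide it into an \emph{inner}, a \emph{middle} and an \emph{outer} part, in this order, so that the inner and outer parts each have value exactly $1/m$.
For this purpose we may replace a blossom by copies that share its value.
Put $\mu_S=0$ for middle blossoms and $\mu_S=\zeta_S$ for all other large ones.
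These values sum to at most $64/\theta$.

Define
\[
\lambda^g_e=|g_e|+\bar g_e+2\sum_{S:\,e\in\partial S}\mu_S.
\]
By~\eqref{eq:gap}, every perfect matching $Y$ has $\lambda^g(Y)\le14+2\,\gap_g(Y)+2\sum_S\mu_S\le198/\theta$.

\paragraph{The final lengths.}
Let $\lambda$ be the average of $\kappa^\sigma$ over all bad $\sigma$, plus the average of $\lambda^{g^{\vec\sigma}}$ over all $J$-tuples of bad sign vectors.
We can compute $\lambda$ in time $2^{O(m)}$ times a polynomial, and
\begin{equation}\label{eq:short}
\lambda(Y)\le K\qquad\text{for every perfect matching }Y.
\end{equation}

\subsection{The case of many centers}

Walk along each arc and divide it into subpaths of $\lambda$-length at most $\rho/m$, skipping an edge whenever it would make the current subpath too long.
Since $\lambda(\Delta)\le2K$, we skip at most $2Km/\rho$ edges and obtain at most $4Km/\rho$ subpaths.
Call a subpath \emph{heavy} if its $w$-weight is at least $\gamma/m$.
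The skipped edges and the subpaths that are not heavy have total weight at most
\begin{equation}\label{eq:lost}
6K\gamma/\rho=\eta/2.
\end{equation}
Among the vertices of heavy subpaths, choose a maximal set $C$ whose pairwise $\lambda$-distances in $G$ exceed $4\rho/m$.
We call its members \emph{centers}.

Suppose that $|C|\ge\alpha m$.
We use ball growing, as in~\cite{LR}.
Take $\lceil\alpha m\rceil$ centers and the closed balls around them with a common radius in $[\rho/m,2\rho/m]$.
The balls are disjoint, and each contains a heavy subpath.
At most $|V|+1$ different families arise as the radius varies.
We list all their subfamilies that satisfy Lemma~\ref{lem:cut}(i).

To prove (ii), fix a perfect matching $Y$ and choose the radius uniformly at random.
An edge $e$ can leave the balls of at most two centers, and it leaves each with probability at most $\lambda_em/\rho$.
By~\eqref{eq:short}, some radius gives $\sum_S|Y\cap\partial S|\le2Km/\rho$.
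At most $\alpha m/4$ of these balls have $|Y\cap\partial S|>8K/(\alpha\rho)$, and at most $\alpha m/4$ have $w(E[S])>4/(\alpha m)$.
At least $\alpha m/2$ balls remain, and they contain edges of $\Delta$ of total weight at least $\alpha\gamma/2=\delta$.
Since $8K/(\alpha\rho)$ and $4/\alpha$ are at most $1/\delta$, these balls form the required family.

\subsection{The case of few centers}

It remains to derive a contradiction from $|C|<\alpha m$.

\emph{Trim} each arc to the shortest subpath that contains all of its heavy subpaths, and drop the arcs that have none.
Let $\cQ$ consist of the trimmed arcs and the bundles.
A trimmed arc inherits the sign $\sigma_Q$ of its arc.
For each end $p$ of a trimmed arc, fix a center $z(p)$ and a path $P(p)$ from $p$ to $z(p)$ of $\lambda$-length at most $4\rho/m$.
For edge lengths $\ell$, write $\ell(\cP)=\sum_p\ell(P(p))$, where the sum runs over both ends of every trimmed arc.
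Then
\begin{equation}\label{eq:paths}
\lambda(\cP)\le16\rho.
\end{equation}
For an odd set $S$ and $Q\in\cQ$, let $n_S(Q)=\sum_{e\in Q\cap\partial S}\chi_e$.

\begin{lemma}\label{lem:parity}
Let $\cQ_0\subseteq\cQ$, and let $\cB$ be a laminar family of odd sets.
Let $b(S)$ count the ends $p$ of arcs in $\cQ_0$ for which $S$ contains exactly one of $p$ and $z(p)$.
There is a set $\cD$ of at most $4\alpha m$ arcs such that every $S\in\cB$ satisfies
\[
\sum_{Q\in\cQ_0\setminus\cD}|n_S(Q)|\le\ex(S)+2b(S).
\]
\end{lemma}
\begin{proof}
There are at most $2\alpha m$ distinct nonempty sets $S\cap C$.
An arc of $\cQ_0$ with ends $p,q$ \emph{straddles} such a set if the set contains exactly one of $z(p)$ and $z(q)$.
For each such set, put two straddling arcs into $\cD$, or all of them if there are fewer than two.

The left-hand side is always at most $|\Delta\cap\partial S|\le\ex(S)+2$, so assume that $b(S)=0$.
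The arcs that straddle $S\cap C$ are then those with exactly one end in $S$.
If there are at least two, then arcs of $\cD$ contain two edges of $\Delta\cap\partial S$, and the bound follows.

Otherwise every $Q\in\cQ_0\setminus\cD$ has an even number of edges in $\partial S$, so the left-hand side is even.
Suppose that it equals $\ex(S)+2$.
Then every edge of $(M^+\cup M^-)\cap\partial S$ lies in a member of $\cQ_0\setminus\cD$, and within each member all these edges have the same sign.
So $|M^+\cap\partial S|$ is even, which is impossible because $|S|$ is odd.
\end{proof}

For a vector $g$, let $\phi(g)=(m\psi_Q(g))_{Q\in\cQ}$.
Let $\clip(t)$ be the point of $[-2,2]$ nearest to $t$.
Call a bad sign vector $\sigma$ \emph{useful} if $\kappa^\sigma(\cP)\le32\rho$.
By~\eqref{eq:paths}, at least half of the bad sign vectors are useful.
We first show that $\phi(g^\sigma)$ is correlated with $\sigma$.

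\begin{lemma}\label{lem:useful}
Every useful $\sigma$ satisfies $\sum_{Q\in\cQ}\sigma_Q\,\clip(\phi_Q(g^\sigma))\ge\eta m$.
\end{lemma}
\begin{proof}
Let $c=c^\sigma$, and apply Lemma~\ref{lem:parity} to $\cQ$ and the loose blossoms of $c$.
We have
\[
\psi_Q(g^\sigma)-\psi_Q(c)=\psi_Q(\bar c)+\sum_{S\text{ loose}}\zeta_Sn_S(Q).
\]
If $S$ separates $p$ from $z(p)$, then $P(p)$ meets $\partial S$.
So $\sum_{S\text{ loose}}\zeta_Sb(S)\le\kappa^\sigma(\cP)$, and~\eqref{eq:Gamma} gives
\[
\sum_{Q\in\cQ\setminus\cD}|\psi_Q(g^\sigma)-\psi_Q(c)|\le\Gamma+64\rho.
\]
Since $|\phi_Q(c)|\le2$, we have $|\clip(\phi_Q(g^\sigma))-\phi_Q(c)|\le\min(4,|\phi_Q(g^\sigma)-\phi_Q(c)|)$.
Together with~\eqref{eq:corr} and~\eqref{eq:lost}, this shows that the sum in the lemma is at least
\[
m\bigl(2\eta+\Gamma-\eta/2-(\Gamma+64\rho)-16\alpha\bigr)\ge\eta m.\qedhere
\]
\end{proof}

Call $u\in\mathbb R^{\cQ}$ \emph{simple} if it vanishes on the bundles and there is a function $h\colon C\to\mathbb R$ such that $u_Q=\pm h(z(p))\pm h(z(q))$ for every trimmed arc $Q$ with ends $p,q$.
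The two signs may depend on $Q$.

\begin{lemma}\label{lem:simple}
Let $g$ be normal, with $\|g\|_1\le14$ and $\Lambda:=\lambda^g(\cP)\le\xi^2/16$.
There is a simple vector $u$ such that $|\phi_Q(g)-u_Q|\le\xi$ for all but at most $\xi m$ members $Q$ of $\cQ$.
\end{lemma}
\begin{proof}
We use the dual solution and the notation from the construction of $\lambda^g$.

\emph{Step 1: avoiding the middle blossoms.}
For a chain with smallest member $A$ and largest member $B$, call $B\setminus A$ its \emph{ring}.
A ring contains no marker.
Rings of different chains are disjoint.
Indeed, if the largest member $B'$ of another chain lies in $B$, then it contains a nonempty proper subset of the markers of $A$, and so $B'\subseteq A$.

An untrimmed arc that meets a ring has both ends outside it, so it has at least two edges in $\partial A\cup\partial B$.
As $\Delta$ has at most four such edges, each ring meets at most two arcs.
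Discard the arcs that meet a ring containing a center, and the arcs that have an end $p$ with $\lambda^g(P(p))\ge1/m$.
This discards at most $(2\alpha+\Lambda)m$ arcs.
Let $\cQ_0$ be the rest of $\cQ$.

For an end $p$ of an arc in $\cQ_0$, the path $P(p)$ crosses no middle blossom.
If it did, it would be too short to cross the whole inner part or the whole outer part of that chain.
It would then lie inside the ring, which would contain both $p$ and $z(p)$.

\emph{Step 2: a potential that varies slowly.}
Consider an outcome of the marking experiment.
Fix a representative vertex in each member of $\cF$.
Let $\hat v$ be the representative of the member containing $v$, or $v$ itself if there is no such member.
Put
\[
\pi'_v=y_v+\sum_{S\in\cE:\,v\in S}\zeta_S,\qquad f(v)=\pi'_{\hat v}.
\]
A member of $\cE$ that meets a member of $\cF$ contains it.
So~\eqref{eq:flat} gives $|f(v)-\pi'_v|\le\omega(S)\le\theta/m$ for $v\in S\in\cF$.
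Every edge $e=uv$ satisfies
\begin{equation}\label{eq:mixed}
g_e+\bar g_e=\pi'_u+\pi'_v-\sum_{S\in\cE:\,e\in\partial S}\zeta_S+2\sum_{S\notin\cE:\,e\in E[S]}\zeta_S.
\end{equation}
If $e$ lies inside a member of $\cF$, then $f(u)=f(v)$.
Otherwise the last sum is empty, and~\eqref{eq:mixed} bounds $|f(u)+f(v)|$.
In both cases,
\[
\bigl||f(u)|-|f(v)|\bigr|\le\ell_e:=|g_e|+\bar g_e+\sum_{S\in\cE:\,e\in\partial S}\zeta_S+\sum_{S\in\cF:\,e\in\partial S}\omega(S).
\]
By~\eqref{eq:mu}, $\mathbf E\,\ell_e\le\lambda^g_e$ whenever $e$ crosses no middle blossom.
By Step~1, we can fix an outcome with $\sum_p\ell(P(p))\le\Lambda$, where $p$ runs over the ends of the arcs in $\cQ_0$.
For this outcome,
\begin{equation}\label{eq:slow}
\sum_p\bigl||f(p)|-|f(z(p))|\bigr|\le\Lambda\qquad\text{and}\qquad\sum_{S\in\cE}\zeta_Sb(S)\le\Lambda.
\end{equation}

\emph{Step 3: telescoping along a block.}
We claim that every arc $Q\in\cQ_0$ with ends $p,q$ satisfies, for suitable signs,
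\begin{equation}\label{eq:tele}
\bigl|\psi_Q(g)\pm|f(p)|\pm|f(q)|\bigr|\le\frac{4\theta}{m}+\sum_{S\in\cE}\zeta_S|n_S(Q)|.
\end{equation}
If $Q$ lies inside one member of $\cF$, then $|\psi_Q(g)|\le\theta/m$ and $f(p)=f(q)$, so the claim holds.

Otherwise remove the maximal initial and final subpaths of $Q$ that lie inside a member of $\cF$.
Let $Q'$ be the remaining path, with ends $p',q'$.
The removal changes $\psi_Q(g)$ by at most $2\theta/m$ and does not change $n_S(Q)$ for $S\in\cE$.
Also, $\pi'_{p'}$ and $\pi'_{q'}$ are within $\theta/m$ of $f(p)$ and $f(q)$.

Multiply~\eqref{eq:mixed} by $\chi_e$ and sum over $Q'$, recalling that $\bar g$ vanishes on $\Delta$.
The signs alternate, so the terms $\pi'$ telescope to $\pm\pi'_{p'}\pm\pi'_{q'}$.
A blossom $S\notin\cE$ contributes nothing.
Indeed, it contains neither the first nor the last edge of $Q'$.
So a maximal nontrivial subpath of $Q'$ inside $S$ lies between two edges of $\Delta\cap\partial S$.
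These have opposite signs, so the subpath has an even number of edges and its signs cancel.
This proves~\eqref{eq:tele}.
The same computation on whole cycles gives $|\psi_Q(g)|\le\sum_{S\in\cE}\zeta_S|n_S(Q)|$ for a bundle $Q$.

\emph{Step 4: summing the errors.}
Apply Lemma~\ref{lem:parity} to $\cQ_0$ and $\cE$, whose members all have excess $0$.
Take $h=m|f|$ on $C$.
By~\eqref{eq:slow} and Step~3, there is a simple vector $u$ with
\[
\sum_{Q\in\cQ_0\setminus\cD}|\phi_Q(g)-u_Q|\le(8\theta+3\Lambda)m.
\]
So the number of $Q\in\cQ$ with $|\phi_Q(g)-u_Q|>\xi$ is at most
$\bigl(6\alpha+\Lambda+(8\theta+3\Lambda)/\xi\bigr)m\le\xi m$.
\end{proof}

We finish by counting.
For $v\in\mathbb R^{\cQ}$, let $\|v\|_*=\sum_Q\min(|v_Q|,4)$.
This function satisfies the triangle inequality, and $\|tv\|_*\le t\|v\|_*$ for $t\ge1$.

\begin{lemma}\label{lem:cover}
There is a set $\mathcal V$ of at most $2^{7m}$ vectors such that every $g$ as in Lemma~\ref{lem:simple} has $\|\phi(g)-v\|_*\le\beta^Jm$ for some $v\in\mathcal V$.
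\end{lemma}
\begin{proof}
Take $u$ from Lemma~\ref{lem:simple}.
Call $Q$ exceptional if $|\phi_Q(g)-u_Q|>\xi$ or $|\phi_Q(g)|>14/\xi$.
Since $\|\phi(g)\|_1\le14m$, at most $2\xi m$ members are exceptional.
There are at most $2^{2m}$ possible exceptional sets, and at most $2^{4m}$ choices for the signs in the definition of $u$.

Fix both.
On the other coordinates, $u$ lies in a fixed subspace of dimension at most $\alpha m$ and has maximum norm at most $15/\xi$.
By the usual volume bound, this region has a $\xi$-net in the maximum norm of size at most $(31/\xi^2)^{\alpha m}\le2^m$.
Extend the net points by zeros and put them in $\mathcal V$.
The one nearest to $u$ satisfies $\|\phi(g)-v\|_*\le2m\cdot2\xi+4\cdot2\xi m=\beta^Jm$.
\end{proof}

Let $N$ be the number of all sign vectors.

\begin{lemma}\label{lem:pack}
For every $v$, at most $N^Je^{-8m}$ tuples $\vec\sigma$ of useful sign vectors satisfy $\|\phi(g^{\vec\sigma})-v\|_*\le\beta^Jm$.
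\end{lemma}
\begin{proof}
Let $\vec\sigma$ and $\vec\sigma'$ be two such tuples that agree before position $i$.
Divide $\phi(g^{\vec\sigma})-\phi(g^{\vec\sigma'})$ by $\beta^i$.
The result has $\|\cdot\|_*$-value at most $2\beta m$, and the positions after $i$ contribute at most $28\beta m$ to it in the $\ell_1$-norm.
Hence
\[
\|\phi(g^{\sigma_i})-\phi(g^{\sigma'_i})\|_*\le30\beta m=\eta m/2.
\]
By Lemma~\ref{lem:useful}, $\sum_Q(\sigma_i)_Q\,\clip(\phi_Q(g^{\sigma'_i}))\ge\eta m/2$.
For fixed $\sigma'_i$, Hoeffding's inequality shows that at most $Ne^{-\eta^2m/64}$ sign vectors $\sigma_i$ satisfy this.
So each prefix has at most this many continuations by one position.
Multiplying over the $J\ge512/\eta^2$ positions gives the bound.
\end{proof}

Let $N'\ge N/2$ be the number of bad sign vectors.
At least $(N'/2)^J$ tuples consist of useful vectors.
By~\eqref{eq:paths} and Markov's inequality, at most $N'^J/2^{J+1}$ tuples of bad vectors have $\lambda^{g^{\vec\sigma}}(\cP)>2^{J+5}\rho=\xi^2/16$.
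So Lemma~\ref{lem:cover} applies to at least $N^J/2^{2J+1}$ tuples of useful vectors.
With Lemma~\ref{lem:pack}, we obtain
\[
2^{-2J-1}\le2^{7m}e^{-8m}\le2^{-4m},
\]
which contradicts $m>J$.
Hence $|C|\ge\alpha m$, and Lemma~\ref{lem:cut} is proved.\qed

\section{Conclusion}\label{sec:concl}

We have shown that perfect matchings in general graphs admit an additive approximation scheme under any number of linear constraints.
For \MMDM{}, it recovers the factor $1/2$ known for explicit metric spaces, up to an additive error of $\eps\nu$.

Three questions remain.
The first is whether the additive error can be removed, which would give factor $1/2-\eps$ also when $\OPT$ is much smaller than $\nu$.
The second is whether Theorem~\ref{thm:main} extends to common bases of two matroids; our proof uses vertex cuts and the Tutte matrix.
The third concerns the running time, whose exponent grows very quickly with $1/\eps$.

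\end{document}
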